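\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newcommand{\dom}{\mathop{\boldsymbol d}}
\newcommand{\ran}{\mathop{\boldsymbol r}}
\newcommand{\supp}{\mathop{\mathrm{supp}}}
\newcommand{\inv}{^{-1}}
\newcommand{\G}{\mathscr G}
\newcommand{\HH}{\mathscr H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ball}{\mathbb B}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
{\theoremstyle{remark}\newtheorem{Rmk}[Thm]{Remark}}
\numberwithin{equation}{section}

\title{Reconstructing \'etale groupoids without the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Steinberg's reconstruction theorem recovers an ample groupoid from its algebra together with the diagonal subalgebra. We give a dynamical condition under which the algebra alone suffices, even if it is only known up to Morita equivalence. As a consequence, every infinite finitely generated group $G$ has a free minimal subshift $X_G$ with the following property. If an action of $G$ on a compact totally disconnected space $X$ factors onto $X_G$, then the ring $C(X,\Z)\rtimes G$ determines the transformation groupoid, up to Kakutani equivalence, among all actions of all groups on such spaces.
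\end{abstract}

\maketitle

\section{Introduction}

How much of an ample groupoid $\G$ is remembered by its algebra $R\G$~\cite{St10}? Following Renault's theorem on Cartan subalgebras~\cite{Renault}, this question has mostly been studied for isomorphisms that preserve the diagonal subalgebra. Ara, Bosa, Hazrat and Sims~\cite{ABHS} treated topologically principal groupoids, and Carlsen and Rout~\cite{CR} allowed isotropy groups whose group rings are domains with only trivial units. Steinberg~\cite{St19} removed the condition on zero divisors, admitted indecomposable coefficient rings and placed hypotheses on just one of the two groupoids. Twisted versions appear in~\cite{twisted}.

For a group the diagonal consists of scalars, so preserving it costs nothing. For a groupoid with a large unit space it is a very strong assumption, and one would like to know when it can be dropped. The closest results in this direction use some other structure in its place. Bilich and Dor-On~\cite{BD} recover a shift of finite type from its Leavitt path algebra with the grading. The theorems of~\cite{CGT,GR} on $L^p$-operator algebras and $\ell^1$-crossed products use the norm. Rigidity of uniform Roe algebras~\cite{SW,BBFKVW} starts from the minimal idempotents provided by isolated points. For von Neumann algebras there are actions which are determined by the crossed product among all free ergodic measure-preserving actions~\cite{PV,Ioana}, but this requires non-amenability. Likewise, the $C^*$-algebra of a minimal homeomorphism of the Cantor set only sees its strong orbit equivalence class~\cite{GPS}.

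We show that, for rings, rigidity without the diagonal occurs over every infinite finitely generated group $G$, and that it holds for all sufficiently large actions of $G$. More precisely, we construct a free minimal subshift $X_G$ such that, whenever $X$ is a compact totally disconnected $G$-space factoring onto $X_G$, and $H$ is any group acting in any way on a compact totally disconnected space $Y$,
\[
C(X,\Z)\rtimes G\ \text{ is Morita equivalent to }\ C(Y,\Z)\rtimes H
\]
if and only if the two transformation groupoids are Kakutani equivalent (Theorem~\ref{t:actions}). In particular, the action of $H$ must then be free and $H$ must be quasi-isometric to $G$. Thus any action becomes rigid after taking its product with $X_G$, and any minimal action is a factor of a rigid minimal action.

This is deduced from a theorem about a class of groupoids that we call sparse. For these we prove that a Morita equivalence is automatically diagonal-preserving on a full corner, after which Steinberg's theorem applies. The second groupoid is only required to be graded by a group $H$ with the unit space as identity component, as is the case for actions and partial actions. The one property of group rings that we use is that $RH$ has no non-trivial idempotents. The corresponding statement for units fails even for torsion-free groups~\cite{Gardam}, whereas for $R=\Z$ the statement for idempotents holds for all groups, by a theorem of Kaplansky.

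The proof has two steps. First, we show that the characteristic function of a very rare pattern is equivalent to a diagonal idempotent of the second algebra, by elements of controlled size. Second, we pass back and forth between the two corners, showing that larger and larger parts of the diagonals correspond. The plan of first matching a corner is familiar from Popa's intertwining method, cf.~\cite{PV}, but the arguments here are combinatorial.

Let us point out the limits of the result. Some hypothesis on the action is needed, as the one-point space and Hertweck's groups~\cite{Hertweck} show, but we do not claim that ours is the weakest possible. The conclusion is an equivalence of groupoids, even when the rings are isomorphic. Also, sparse groupoids are principal, so the ungraded classification of Leavitt path algebras is not addressed.

Section~\ref{s:prelim} collects background. Section~\ref{s:sparse} defines sparse groupoids and attaches a filtration to a Morita equivalence. The two steps of the proof occupy Sections~\ref{s:corner} and~\ref{s:recons}. In Section~\ref{s:actions} we construct $X_G$.

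\section{Preliminaries}\label{s:prelim}

Throughout, $R$ is a principal ideal domain, possibly a field.

\subsection{Group rings}
We say that $RH$ has \emph{no non-trivial idempotents} if $0$ and $1$ are its only idempotents. Kaplansky's theorem asserts that this holds for $R=\Z$ and every group $H$; see~\cite[Chpt.~2]{Passman}. It also holds whenever $RH$ is a domain, for instance if $H$ is a unique product group~\cite{Passman} or a torsion-free elementary amenable group~\cite{KLM}.

\subsection{Ample groupoids and their algebras}
All groupoids in this paper are Hausdorff and ample, with non-empty compact unit space. We write $\dom$ and $\ran$ for the domain and range maps and identify objects with identity arrows. A \emph{bisection} means a compact open local bisection. The algebra $R\G$ consists of the compactly supported locally constant functions $\G\to R$ under convolution. It is spanned by the characteristic functions of bisections, which satisfy $\chi_v\chi_w=\chi_{vw}$. The \emph{diagonal} $D(\G)$ consists of the functions supported on the unit space. If $G$ acts on $X$, then the algebra of the transformation groupoid $G\ltimes X$ is the skew group ring $C(X,R)\rtimes G$.

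A clopen set $U$ of objects is \emph{full} if it meets every orbit. By compactness, this is equivalent to $\chi_U$ being a full idempotent, that is, one generating the unit ideal. The corner $\chi_UR\G\chi_U$ is the algebra of the restriction $\G|_U$. Two groupoids $\G,\HH$ are \emph{Kakutani equivalent} if $\G|_U\cong\HH|_W$ for some full clopen sets $U,W$. In our setting this agrees with Morita equivalence of groupoids~\cite{CRS}. We need the following special case of~\cite[Thm~5.7]{St19}.

\begin{Thm}[Steinberg]\label{t:steinberg}
If $\G$ is principal and there is an isomorphism $R\G\to R\HH$ carrying $D(\G)$ onto $D(\HH)$, then $\G\cong\HH$.
\end{Thm}

\subsection{Purely graded groupoids}
Let $\HH$ have unit space $Y$. Call $\HH$ \emph{purely $H$-graded} if it is equipped with a continuous cocycle $c\colon\HH\to H$ to a discrete group such that $c\inv(1)=Y$. Transformation groupoids of actions and of partial actions of $H$ are examples. The cocycle is injective on each fiber of $\dom$, so the restriction of $z\in R\HH$ to $\dom\inv(y)$ is recorded faithfully by
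\[
z[y]=\sum_{\dom(\gamma)=y}z(\gamma)c(\gamma)\in RH.
\]

\begin{Prop}\label{p:idem}
Let $\HH$ be purely $H$-graded, where $RH$ has no non-trivial idempotents. If $z\in R\HH$ is an idempotent with $z[\ran(\gamma)]=z[\dom(\gamma)]$ for all $\gamma\in\supp(z)$, then $z=\chi_W$ for a clopen set $W\subseteq Y$.
\end{Prop}
\begin{proof}
For each $y\in Y$ we have
\[
z[y]=z^2[y]=\sum_{\dom(\gamma)=y}z[\ran(\gamma)]\,z(\gamma)c(\gamma)=z[y]^2 .
\]
Hence $z[y]\in\{0,1\}$, which is the assertion.
\end{proof}

\subsection{Morita equivalence}
Morita equivalences are taken to be $R$-linear, which is no restriction when $R=\Z$. A Morita equivalence between unital algebras $A,B$ is encoded by its \emph{linking algebra}
\[
\Lambda=\begin{pmatrix}A&Q\\P&B\end{pmatrix},
\]
in which $1_A$ and $1_B$ are full idempotents. Here $P=1_B\Lambda1_A$ and $Q=1_A\Lambda1_B$. By fullness, there are finitely many $p_i\in P$ and $q_i\in Q$, indexed by $I\sqcup J$, such that
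\begin{equation}\label{eq:units}
1_A=\sum_{i\in I}q_ip_i,\qquad 1_B=\sum_{i\in J}p_iq_i .
\end{equation}

\section{Sparse groupoids}\label{s:sparse}

\subsection{Words and cells}
Let $\G$ have unit space $X$. An \emph{alphabet} is a finite set $S$ of bisections which contains $X$ and is closed under inversion. An \emph{$S$-word of length $n$} is a product of $n\geq1$ members of $S$. Since $X\in S$, it is also a word of every greater length. A word $w$ acts as a homeomorphism $\dom(w)\to\ran(w)$.

Declare two objects equivalent if they lie in the domains of the same words of length $n$. The classes are called \emph{$n$-cells}. They form a finite clopen partition of $X$, which gets finer as $n$ grows. The following is immediate from the definition.

\begin{Rmk}\label{r:move}
If $w$ has length $l$ and a $(\sigma+l)$-cell $e$ meets $\dom(w)$, then $e\subseteq\dom(w)$ and the image $w\cdot e$ lies in a single $\sigma$-cell.
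\end{Rmk}

Suppose that $S$ \emph{generates} $\G$, meaning that every arrow belongs to an $S$-word. We do not require $S$ to generate the algebra. The \emph{length} of an arrow is the least length of a word containing it. A set $U\subseteq X$ is \emph{$L$-separated} if no non-identity arrow of length at most $L$ has both endpoints in $U$.

We call $\G$ \emph{sparse} if it has a generating alphabet with the following two properties.
\begin{enumerate}
\item[(S1)] For each $\varepsilon>0$ and all sufficiently large $d$, the endpoints of every non-identity arrow of length at most $d$ lie in different $\lfloor\varepsilon d\rfloor$-cells.
\item[(S2)] For each recursive function $F\colon\mathbb N\to\mathbb N$, there exist $n$ and a full $n$-cell which is $F(n)$-separated.
\end{enumerate}
Condition (S1) is a quantitative form of freeness and implies that $\G$ is principal. Condition (S2) says that there are patterns which occur in every orbit, but very rarely in comparison with their size. The recursive functions merely serve as a countable family containing all the bounds that arise below.

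\subsection{Filtering the linking algebra}\label{ss:filter}
Until the end of the proof of Theorem~\ref{t:auto}, we fix a sparse groupoid $\G$ with unit space $X$ and alphabet $S$ as above. We also fix a purely $H$-graded groupoid $\HH$ with unit space $Y$, where $RH$ has no non-trivial idempotents. Put $A=R\G$ and $B=R\HH$, and let $\Lambda$ be the linking algebra of a Morita equivalence between them.

Choose an alphabet $T$ for $\HH$, consisting of bisections on which $c$ is constant, such that all the elements $p_i\chi_sq_k$ with $s\in S$ lie in the span of $\{\chi_t\mid t\in T\}$. Words and cells for $\HH$ always refer to $T$. Next choose an alphabet $S'\supseteq S$ for $\G$ such that all the elements $q_i\chi_tp_k$ with $t\in T$ lie in the span of $\{\chi_s\mid s\in S'\}$. Lengths and cells for $\G$ continue to refer to $S$. Fix an integer $\kappa\geq2$ bounding $|S'|$, $|T|$ and the lengths of all arrows in members of $S'$; these lengths are bounded by compactness.

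Let $\Lambda_r$ be the set of $\lambda\in\Lambda$ such that, for some $0\neq\xi\in R$, the element $\xi\lambda$ is a linear combination of products of at most $r$ of the elements
\[
\chi_s\ (s\in S),\qquad \chi_t\ (t\in T),\qquad p_i,\qquad q_i .
\]
The $\Lambda_r$ are $R$-submodules with $\Lambda_r\Lambda_s\subseteq\Lambda_{r+s}$. They need not exhaust $\Lambda$. Put $\tau(r)=2r\kappa^r$.

\begin{Prop}\label{p:filter}
The following hold for $r\geq1$.
\begin{enumerate}
\item Elements of $A\cap\Lambda_r$ are supported on arrows of length at most $\kappa r$.
\item There is a partition of $X$ into at most $2^{\kappa^r}$ clopen sets, on each of which every element of $A\cap\Lambda_r$ is constant.
\item If $z\in B\cap\Lambda_r$, then each arrow of $\supp(z)$ lies in a $T$-word of length $r$, and $z[y]$ depends only on the $r$-cell of $y$.
\item The characteristic function of an $r$-cell of $X$ or of $Y$ lies in $\Lambda_{\tau(r)}$.
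\end{enumerate}
\end{Prop}
\begin{proof}
A non-zero product of our generators that lies in $B$ is made up of factors $\chi_t$ and blocks $p_i\chi_{s_1}\cdots\chi_{s_l}q_k$. Inserting the first identity of~\eqref{eq:units} between consecutive letters shows that such a block is a combination of $T$-words of length $\max(l,1)$. Thus, up to a non-zero scalar, an element of $B\cap\Lambda_r$ is a combination of the $\chi_w$ with $w$ a $T$-word of length $r$. Since $\chi_w[y]$ equals the degree of $w$ on $\dom(w)$ and vanishes elsewhere, (3) follows.

In the same way, up to a non-zero scalar, an element of $A\cap\Lambda_r$ is a combination of the characteristic functions of the $S'$-words of length $r$. There are at most $\kappa^r$ such words, giving (1) and (2). Finally, the characteristic function of an $r$-cell is a product of at most $\kappa^r$ factors of the form $\chi_{w\inv}\chi_w$ or $1-\chi_{w\inv}\chi_w$, with $w$ of length $r$.
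\end{proof}

\section{Finding a common corner}\label{s:corner}

The aim of this section is to show that the characteristic function of a sufficiently separated cell of $X$ is equivalent in $\Lambda$ to a diagonal idempotent of $B$.

Given $n$, put $m=\tau(n)+2$, $N=\kappa^{3m}$ and $\sigma_0=1$. For $j\geq0$, define
\begin{align*}
r_j&=\tau(\sigma_j+3m)+m+1,& s_j&=(\kappa+1)(r_j+1),\\
u_j&=2^{\kappa^{s_j}}(s_j+2m),& \sigma_{j+1}&=u_j+2r_j .
\end{align*}
Set $M=M(n)=\sigma_{2N+1}$. This is a recursive function of $n$.

Throughout this section, $U$ is an $n$-cell of $X$ which is $4\kappa M$-separated. Note that $p_i\chi_Uq_k\in\Lambda_m$. By Proposition~\ref{p:filter}(1), if $\lambda\in A\cap\Lambda_{4M}$ and $V,V'\subseteq U$ are clopen, then
\begin{equation}\label{eq:sep}
\chi_V\lambda\chi_{V'}=\lambda|_{V\cap V'}\in D(\G).
\end{equation}

\subsection{The cells attached to a point}
Say that $\lambda\in P$ is \emph{non-zero at $x\in X$} if $\lambda\chi_V\neq0$ for every clopen neighborhood $V$ of $x$. By~\eqref{eq:units}, this holds if and only if the support of some $q_i\lambda$ contains an arrow with domain $x$. Dually, $\mu\in Q$ is non-zero at $x$ if $\chi_V\mu\neq0$ for all such $V$, that is, if the support of some $\mu p_i$ contains an arrow with range $x$. An element that is non-zero at no point vanishes. If $(\mu\lambda)(x)\neq0$, then both $\lambda$ and $\mu$ are non-zero at $x$.

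\begin{Lemma}\label{l:prime}
If $\lambda\in P\cap\Lambda_M$ and $\mu\in Q\cap\Lambda_M$ are non-zero at the same point $x\in U$, then $\lambda\chi_U\mu\neq0$.
\end{Lemma}
\begin{proof}
Choose $\alpha\in\supp(q_i\lambda)$ and $\beta\in\supp(\mu p_k)$ with $\dom(\alpha)=x=\ran(\beta)$. Suppose that $\alpha\beta=\alpha'\beta'$ with $\alpha'\in\supp(q_i\lambda)$ and $\dom(\alpha')\in U$. Then $\alpha\inv\alpha'$ has both endpoints in $U$ and length at most $2\kappa(M+1)$, so $\alpha'=\alpha$. Consequently,
\[
(q_i\lambda\chi_U\mu p_k)(\alpha\beta)=(q_i\lambda)(\alpha)\,(\mu p_k)(\beta)\neq0. \qedhere
\]
\end{proof}

For $x\in U$, let $\mathcal L_\sigma(x)$ be the set of $\sigma$-cells $e$ of $Y$ such that $\chi_e\chi_wp_i$ is non-zero at $x$, for some $i$ and some $T$-word $w$ of length $m$. Define $\mathcal R_\sigma(x)$ in the same way using $q_i\chi_w\chi_e$. Both sets are non-empty by~\eqref{eq:units}. If $\sigma'\geq\sigma$, then a $\sigma$-cell belongs to $\mathcal L_\sigma(x)$ exactly when it contains a member of $\mathcal L_{\sigma'}(x)$, and likewise for $\mathcal R$. Hence
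\[
\nu_j(x)=|\mathcal L_{\sigma_j}(x)|+|\mathcal R_{\sigma_j}(x)|
\]
is positive and non-decreasing in $j$.

\begin{Lemma}\label{l:bound}
We have $\nu_j(x)\leq2N$ for all $x\in U$ and $j\leq2N$.
\end{Lemma}
\begin{proof}
Fix $e'\in\mathcal R_{\sigma_j+3m}(x)$ and let $e\in\mathcal L_{\sigma_j}(x)$. The elements witnessing these memberships lie in $\Lambda_{r_j}\subseteq\Lambda_M$. So Lemma~\ref{l:prime} gives
\[
\chi_e(\chi_wp_i\chi_Uq_k\chi_{w'})\chi_{e'}\neq0
\]
for suitable $i,k$ and words $w,w'$ of length $m$. The middle factor lies in $B\cap\Lambda_{3m}$. Therefore some $T$-word of length $3m$ takes a point of $e'$ into $e$, and this word determines $e$ by Remark~\ref{r:move}. Thus $|\mathcal L_{\sigma_j}(x)|\leq N$. The bound for $\mathcal R_{\sigma_j}(x)$ is dual.
\end{proof}

For $x,x'\in U$, write $x\sim_jx'$ if $\lambda(x)=\lambda(x')$ for all $\lambda\in A\cap\Lambda_{s_j}$. By Proposition~\ref{p:filter}(2), there are at most $2^{\kappa^{s_j}}$ classes and they are clopen. The relation $\sim_{j+1}$ refines $\sim_j$.

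\begin{Lemma}\label{l:class}
Let $j\leq2N$ and let $U'$ be a $\sim_j$-class. Then $\nu_j$ is constant on $U'$, and $\chi_{U'}\in\Lambda_{u_j}$.
\end{Lemma}
\begin{proof}
By Proposition~\ref{p:filter}(1), an element $\lambda\in P\cap\Lambda_{r_j}$ is non-zero at $x$ if and only if $(\chi_vq_i\lambda)(x)\neq0$ for some $i$ and some $S$-word $v$ of length $\kappa(r_j+1)$. As $\chi_vq_i\lambda\in\Lambda_{s_j}$, the set $\mathcal L_{\sigma_j}(x)$ depends only on the $\sim_j$-class of $x$. The same goes for $\mathcal R_{\sigma_j}(x)$.

For each class $U''\neq U'$, choose $\lambda\in A\cap\Lambda_{s_j}$ taking different values on $U'$ and $U''$. Subtracting a scalar, we may assume that it vanishes on $U''$. By~\eqref{eq:sep}, $\lambda|_U=\chi_U\lambda\chi_U\in\Lambda_{s_j+2m}$. The product of $\chi_U$ and all these restrictions is a non-zero multiple of $\chi_{U'}$ lying in $\Lambda_{u_j}$.
\end{proof}

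\subsection{Constructing the equivalence}
We first work over a single class.

\begin{Lemma}\label{l:local}
Let $j<2N$ and let $U'$ be a $\sim_j$-class. There exist $a\in P\cap\Lambda_{r_j}$ and $b\in Q\cap\Lambda_{r_j}$ such that:
\begin{enumerate}
\item $\chi_{U'}ba\chi_{U'}=\chi_{U'}$;
\item if $V\subseteq U'$ is a clopen set on which $\nu_j=\nu_{j+1}$, then $a\chi_Vb$ commutes with the characteristic function of every $\sigma_{j+1}$-cell of $Y$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Fix $x\in U'$. Choose a $\sigma_j$-cell $e$ and an index $k$ such that $\chi_ep_k$ is non-zero at $x$. By~\eqref{eq:units},
\[
1=\sum_{(i,e')}(q_i\chi_{e'}p_i)(x),
\]
where $i\in I$ and $e'$ is a $(\sigma_j+m)$-cell. Retain only the pairs $\alpha=(i,e')$ giving non-zero terms. For such a pair, $\chi_ep_k\chi_Uq_i\chi_{e'}\neq0$ by Lemma~\ref{l:prime}. So Proposition~\ref{p:filter}(3) and Remark~\ref{r:move} provide a $T$-word $w$ of length $m$ with $e'\subseteq\dom(w)$ and $w\cdot e'\subseteq e$. Put
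\[
a_\alpha=\chi_w\chi_{e'}p_i=\chi_{w\cdot e'}\chi_wp_i,\qquad
b_\alpha=q_i\chi_{e'}\chi_{w\inv}=q_i\chi_{w\inv}\chi_{w\cdot e'} .
\]
These elements lie in $\Lambda_{r_j}$, and the matrix $\big((b_\alpha a_\beta)(x)\big)_{\alpha,\beta}$ has trace $1$. Its entries therefore generate the unit ideal of $R$. By the Smith normal form, there are linear combinations $a$ of the $a_\alpha$ and $b$ of the $b_\alpha$ with $(ba)(x)=1$. Since $ba\in\Lambda_{s_j}$, it takes the value $1$ on all of $U'$, and (1) follows from~\eqref{eq:sep}.

Now let $x'\in V$. Suppose that $f$ is a $\sigma_{j+1}$-cell with $\chi_fa$ non-zero at $x'$. The second expression for $a_\alpha$ shows that $f\subseteq e$ and $f\in\mathcal L_{\sigma_{j+1}}(x')$. Because $\nu_j(x')=\nu_{j+1}(x')$, each $\sigma_j$-cell contains at most one member of $\mathcal L_{\sigma_{j+1}}(x')$. So there is at most one such $f$. Dually, there is at most one $f$ with $b\chi_f$ non-zero at $x'$. As $\sum_f(b\chi_fa)(x')=1$, both cells exist and they coincide.

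It follows that the clopen sets $V_f=\{x'\in V\mid (b\chi_fa)(x')=1\}$ partition $V$, and that
\[
\chi_fa\chi_V=a\chi_{V_f},\qquad \chi_Vb\chi_f=\chi_{V_f}b .
\]
Hence $\chi_f(a\chi_Vb)=a\chi_{V_f}b=(a\chi_Vb)\chi_f$.
\end{proof}

\begin{Prop}\label{p:corner}
There exist $a\in P\cap\Lambda_M$, $b\in Q\cap\Lambda_M$ and a clopen set $W\subseteq Y$ such that
\[
a=a\chi_U,\qquad b=\chi_Ub,\qquad ba=\chi_U,\qquad ab=\chi_W .
\]
\end{Prop}
\begin{proof}
For $0\leq j\leq2N$, let
\[
Z_j=\{x\in U\mid \nu_i(x)>i\text{ for all }i\leq j\}.
\]
Then $Z_0=U$, the set $Z_{2N}$ is empty by Lemma~\ref{l:bound}, and $Z_j$ is a union of $\sim_j$-classes by Lemma~\ref{l:class}. On $Z_j\setminus Z_{j+1}$ we have $\nu_{j+1}\leq j+1\leq\nu_j$, and so $\nu_j=\nu_{j+1}$.

We prove the statement with $Z_j$ in place of $U$, by downward induction on $j$. For $j=2N$ take $a=b=0$. Suppose that $a',b',W'$ have been found for $Z'=Z_{j+1}$. Let $U'\subseteq Z_j$ be a $\sim_j$-class, take $a,b$ from Lemma~\ref{l:local} and put
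\[
V=U'\setminus Z',\qquad z=a\chi_Vb,\qquad \widetilde z=a\chi_{U'}b .
\]
Then $z$ is an idempotent commuting with the $\sigma_{j+1}$-cells, while $\widetilde z\in\Lambda_{\sigma_{j+1}}$. We show that $z$ is diagonal by combining these two properties.

We claim that $z[y]=\widetilde z[y]$ whenever $y$ is an endpoint of an arrow of $\supp(z)$. Suppose not. Since
\[
\widetilde z-z=a\chi_{U'}\chi_{Z'}b=(a\chi_{U'}b')(a'b),
\]
the support of $a'b$ contains an arrow with domain $y$. Now $a'b=\chi_{W'}a'b$ lies in $B\cap\Lambda_{2M}$. So some $T$-word $w$ of length $2M$ takes $y$ into $W'$. By the choice of $y$, at least one of the elements
\[
z\chi_{w\inv}\chi_{W'}=a\,(\chi_Vb\chi_{w\inv}a'\chi_{Z'})\,b',\qquad
\chi_{W'}\chi_wz=a'\,(\chi_{Z'}b'\chi_wa\chi_V)\,b
\]
is non-zero. But both expressions in parentheses vanish by~\eqref{eq:sep}, because $V\cap Z'=\emptyset$. This proves the claim.

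If $\gamma\in\supp(z)$, then its endpoints lie in the same $\sigma_{j+1}$-cell. The claim and Proposition~\ref{p:filter}(3) give
\[
z[\ran(\gamma)]=\widetilde z[\ran(\gamma)]=\widetilde z[\dom(\gamma)]=z[\dom(\gamma)].
\]
Hence $z$ is diagonal by Proposition~\ref{p:idem}.

Carry this out for each class $U'\subseteq Z_j$, and set
\[
a''=a'+\sum_{U'}a\chi_V,\qquad b''=b'+\sum_{U'}\chi_Vb,
\]
where $a,b,V$ depend on $U'$. Each $V$ is a union of $\sim_{j+1}$-classes, so $\chi_V\in\Lambda_{u_{j+1}}$ and $a'',b''\in\Lambda_M$. The sets $V$ together with $Z'$ partition $Z_j$. Therefore~\eqref{eq:sep} yields $b''a''=\chi_{Z_j}$. Finally, $a''b''=\chi_{W'}+\sum_{U'}a\chi_Vb$ is a diagonal idempotent. This completes the induction.
\end{proof}

\section{Reconstructing the groupoid}\label{s:recons}

Proposition~\ref{p:corner} identifies a corner of $A$ with a corner of $B$. We now use (S1) to show that this identification matches the diagonals.

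\begin{Thm}\label{t:auto}
Let $\G$ be sparse and let $\HH$ be purely $H$-graded, where $RH$ has no non-trivial idempotents. In the linking algebra of any Morita equivalence between $R\G$ and $R\HH$, there are $a\in P$ and $b\in Q$ such that $ba=\chi_U$ and $ab=\chi_W$ for full clopen sets $U,W$, and such that
\[
\theta\colon R\HH|_W\longrightarrow R\G|_U,\qquad \theta(z)=bza,
\]
is a diagonal-preserving isomorphism.
\end{Thm}
\begin{proof}
We retain the notation of Subsection~\ref{ss:filter}. By (S1), there is $\rho_*\geq4$ such that, for $\rho\geq\rho_*$, the endpoints of each non-identity arrow of $\G$ of length at most $3\kappa\rho$ lie in different $\lfloor\rho/4\rfloor$-cells. Apply (S2) to the recursive function
\[
F(n)=3\kappa\,(4M(n)+\rho_*)
\]
to obtain a full $F(n)$-separated $n$-cell $U$. Put $M=M(n)$ and $\rho_0=4M+\rho_*$, and take $a,b,W$ from Proposition~\ref{p:corner}. The idempotent $\chi_U$ is full in $\Lambda$, hence so is $\chi_W$, and therefore $W$ is full. The map $\theta$ is an isomorphism with inverse $\lambda\mapsto a\lambda b$.

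For $\rho\geq\rho_0$, consider the following two statements.
\begin{enumerate}
\item[$(\mathrm H_\rho)$] $b\chi_{\dom(w)}a\in D(\G)$ for every $T$-word $w$ of length $\rho$.
\item[$(\mathrm G_\rho)$] $a\chi_{\dom(v)}b\in D(\HH)$ for every $S$-word $v$ of length $\lfloor\rho/4\rfloor$.
\end{enumerate}
The elements in $(\mathrm H_{\rho_0})$ lie in $\Lambda_{2M+2\rho_0}$. So they are supported on arrows of $\G|_U$ of length at most $3\kappa\rho_0=F(n)$, and these are identities. Thus $(\mathrm H_{\rho_0})$ holds.

Assume $(\mathrm H_\rho)$, and let $z=a\chi_{\dom(v)}b$ be as in $(\mathrm G_\rho)$. It is an idempotent, and it lies in $\Lambda_\rho$ because $2M+2\lfloor\rho/4\rfloor\leq\rho$. If $w$ is a $T$-word of length $\rho$, then $\theta(z)$ and $\theta(\chi_W\chi_{\dom(w)})$ are both diagonal, so they commute. As $z=\chi_Wz\chi_W$, it follows that $z$ commutes with $\chi_{\dom(w)}$. Hence each arrow of $\supp(z)$ has its endpoints in one $\rho$-cell. Propositions~\ref{p:filter}(3) and~\ref{p:idem} now show that $z$ is diagonal. This proves $(\mathrm G_\rho)$.

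Assume $(\mathrm G_\rho)$, and let $\lambda=b\chi_{\dom(w)}a$ with $w$ of length $\rho+1$. Arguing as before with $\theta\inv$, we find that $\lambda$ commutes with $\chi_{\dom(v)}$ for every $S$-word $v$ of length $\lfloor\rho/4\rfloor$. So each arrow of $\supp(\lambda)$ has its endpoints in one $\lfloor\rho/4\rfloor$-cell. Its length is at most $\kappa(2M+2\rho+2)\leq3\kappa\rho$. By the choice of $\rho_*$, it is an identity. This proves $(\mathrm H_{\rho+1})$.

Thus $(\mathrm G_\rho)$ holds for all $\rho\geq\rho_0$. If $z\in D(\HH|_W)$ is arbitrary, then $\theta(z)$ commutes with $\chi_{\dom(v)}$ for every $S$-word $v$, and so it is diagonal by (S1). Conversely, let $V\subseteq U$ be clopen. By what was just shown, the idempotent $z=\theta\inv(\chi_V)$ commutes with all of $D(\HH|_W)$. Hence $\dom(\gamma)=\ran(\gamma)$ for every $\gamma\in\supp(z)$, and $z$ is diagonal by Proposition~\ref{p:idem}. Therefore $\theta(D(\HH|_W))=D(\G|_U)$.
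\end{proof}

We arrive at the reconstruction theorem.

\begin{Thm}\label{t:main}
Let $R$ be a principal ideal domain and let $\G,\HH$ be Hausdorff ample groupoids with compact unit spaces. Suppose that $\G$ is sparse and that $\HH$ is purely $H$-graded, where $RH$ has no non-trivial idempotents (which is automatic if $R=\Z$). Then the following are equivalent.
\begin{enumerate}
\item $\G$ and $\HH$ are Kakutani equivalent.
\item There is a diagonal-preserving isomorphism $R\G|_U\to R\HH|_W$ of $R$-algebras, for some full clopen sets $U,W$.
\item $R\G$ and $R\HH$ are Morita equivalent $R$-algebras.
\end{enumerate}
\end{Thm}
\begin{proof}
Clearly (1) implies (2). The converse is Theorem~\ref{t:steinberg}, since $\G|_U$ is principal. An algebra is Morita equivalent to each of its full corners, so (2) implies (3). Theorem~\ref{t:auto} shows that (3) implies (2).
\end{proof}

\begin{Rmk}
Theorem~\ref{t:auto} is also a uniqueness statement for the diagonal. For an isomorphism $\Phi\colon R\G\to R\HH$, the linking algebra is $M_2(R\HH)$. We obtain $a,b\in R\HH$ with $ba=\Phi(\chi_U)$, $ab=\chi_W$ and $a\,\Phi(D(\G))\,b=D(\HH)\chi_W$.
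\end{Rmk}

\section{An application to group actions}\label{s:actions}

Let $G$ be an infinite group with a finite symmetric generating set. Write $|g|$ for the word length and $\Ball_r$ for the ball of radius $r$. For a finite set $\Sigma$, let $G$ act on $\Sigma^G$ by $(gx)(h)=x(hg)$. A \emph{subshift} is a non-empty closed invariant subset $X$. We give $G\ltimes X$ the alphabet consisting of $X$, the bisections $\{g\}\times X$ for the generators $g$, and the sets $\{x\in X\mid x(1)=s\}$ for $s\in\Sigma$. A non-identity arrow $(g,x)$ then has length $|g|$, and points in the same $n$-cell agree on $\Ball_{n-1}$.

Free subshifts exist over all countable groups~\cite{GJS}. To obtain (S1), we follow the proof of this fact by Aubrun, Barbieri and Thomass\'e~\cite{ABT}, using smaller test sets; for $G=\Z$ the idea goes back to Beck~\cite{Beck}. We use the Lov\'asz local lemma~\cite[Lemma~5.1.1]{AS} in the following form. Suppose that each event $E$ in a finite family is mutually independent of the other events outside a set $\Gamma(E)$, and that there are numbers $\zeta(E)\in(0,1)$ with
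\[
\Pr(E)\leq\zeta(E)\prod_{E'\in\Gamma(E)}(1-\zeta(E')).
\]
Then with positive probability none of the events occurs.

\begin{Prop}\label{p:S1}
There is a minimal subshift $X_0\subseteq\Sigma^G$, with $|\Sigma|=32$, satisfying \textup{(S1)}.
\end{Prop}
\begin{proof}
List $G\setminus\{1\}$ as $g_1,g_2,\ldots$ in order of non-decreasing length, and put $t_i=\lceil\log_2(i+1)\rceil$. Among the $3t_i$ shortest elements of $G$, greedily choose a set $K_i$ of size $t_i$ with $K_i\cap K_ig_i=\emptyset$. Give $\Sigma^G$ the uniform product measure. For $g\in G$, let $E_{i,g}$ be the event that
\[
x(hg)=x(hg_ig)\quad\text{for all }h\in K_i .
\]
It has probability $32^{-t_i}$ and involves $2t_i$ coordinates. For each $j$, it shares a coordinate with at most $4t_it_j$ of the events $E_{j,g'}$.

Put $\zeta(E_{i,g})=8^{-t_i}$. Exactly $2^{t-1}$ indices $j$ have $t_j=t$, so $\sum_jt_j8^{-t_j}=2/9$. As $1-\zeta\geq4^{-\zeta}$ for $0\leq\zeta\leq1/2$, we get
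\[
8^{-t_i}\prod_j(1-8^{-t_j})^{4t_it_j}\geq8^{-t_i}4^{-8t_i/9}\geq32^{-t_i}.
\]
By the local lemma and compactness, the configurations avoiding all the $E_{i,g}$ form a subshift. Let $X_0$ be a minimal subshift inside it. For $x\in X_0$, the points $x$ and $g_ix$ differ somewhere on $K_i$.

Fix $\varepsilon>0$, and put $r=\lfloor\varepsilon d\rfloor-1$ and $k=\lceil2/\varepsilon\rceil$. For large $d$ we have $|\Ball_d|\leq|\Ball_r|^k$. Since $|\Ball_r|\to\infty$, it follows that $3\lceil\log_2|\Ball_d|\rceil\leq|\Ball_r|$ for large $d$. Then $K_i\subseteq\Ball_r$ whenever $|g_i|\leq d$, which gives (S1).
\end{proof}

To obtain (S2), we add a second layer by successively filling holes, as in the construction of Toeplitz sequences.

\begin{Prop}\label{p:S2}
There is a minimal subshift $X_G\subseteq(\Sigma\times\{0,1\})^G$ satisfying \textup{(S1)} and \textup{(S2)}.
\end{Prop}
\begin{proof}
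The action on $X_0$ is free and minimal, so $X_0$ has no isolated points. List the recursive functions as $F_1,F_2,\ldots$. We construct non-empty clopen sets $X_0=O_0\supseteq O_1\supseteq\cdots$, integers $n_j$, and a locally constant function $\omega\colon O_{j-1}\setminus O_j\to\{0,1\}$ for each $j\geq1$.

Given $O=O_{j-1}$, split it into non-empty clopen sets $O'$ and $O''$. By minimality, there is $r$ such that $\Ball_rx$ meets $O'$ for every $x\in X_0$. Choose $n_j>r$ so large that, for all $x\in X_0$:
\begin{itemize}
\item the restriction of $x$ to $\Ball_{n_j-1}$ determines $\{h\in\Ball_r\mid hx\in O\}$;
\item $x$ and $gx$ differ on $\Ball_{n_j-1}$ whenever $0<|g|\leq4r$.
\end{itemize}
After $n_j$ has been fixed, choose a non-empty clopen set $V\subseteq X_0$ so small that $O''\not\subseteq\Ball_rV$ and
\begin{equation}\label{eq:V}
gV\cap V=\emptyset\quad\text{for }0<|g|\leq F_j(n_j)+4r .
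\end{equation}
Put $O_j=O''\setminus\Ball_rV$. Set $\omega=1$ on $O\cap\Ball_rV$ and $\omega=0$ on $O'\setminus\Ball_rV$.

The pairs $(x,u)\in X_0\times\{0,1\}^G$ such that $u(h)=\omega(hx)$ whenever $hx\notin\bigcap_jO_j$ form a subshift. Let $X_G$ be a minimal subshift inside it. It projects onto $X_0$ and inherits (S1).

Fix $j$ and keep the notation of step $j$. Call $(x,u)\in X_G$ \emph{marked} if $u(h)=1$ for all $h\in\Ball_r$ with $hx\in O$. This depends only on the $n_j$-cell of $(x,u)$. If $x\in V$, then $(x,u)$ is marked. Conversely, suppose that $(x,u)$ is marked and choose $h\in\Ball_r$ with $hx\in O'$. Then $\omega(hx)=u(h)=1$, so $hx\in\Ball_rV$ and $x\in\Ball_{2r}V$.

Let $U$ be the $n_j$-cell of a point lying over $V$. It is full by minimality. Suppose that $(x,u)$ and $g(x,u)$ lie in $U$, with $|g|\leq F_j(n_j)$. Both are marked, so $hx,\,h'gx\in V$ for some $h,h'\in\Ball_{2r}$. By~\eqref{eq:V}, $h'gh\inv=1$, whence $|g|\leq4r$. The choice of $n_j$ then forces $g=1$. Thus $U$ is $F_j(n_j)$-separated, and (S2) holds.
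\end{proof}

We can now prove the result announced in the introduction.

\begin{Thm}\label{t:actions}
Every infinite finitely generated group $G$ has a free minimal subshift $X_G$ with the following property. Let $X,Y$ be non-empty compact totally disconnected Hausdorff spaces. Let $G$ act on $X$ so that there is a continuous equivariant map $X\to X_G$, and let an arbitrary group $H$ act on $Y$. Then the following are equivalent.
\begin{enumerate}
\item The groupoids $G\ltimes X$ and $H\ltimes Y$ are Kakutani equivalent.
\item The rings $C(X,\Z)\rtimes G$ and $C(Y,\Z)\rtimes H$ are Morita equivalent.
\end{enumerate}
The same holds for algebras over any principal ideal domain $R$, and in particular over any field, provided that $RH$ has no non-trivial idempotents.
\end{Thm}
\begin{proof}
Take $X_G$ from Proposition~\ref{p:S2}. The map $X\to X_G$ is onto by minimality. Pulling back the alphabet of $G\ltimes X_G$ gives a generating alphabet of $G\ltimes X$. Its cells are the preimages of the cells of $X_G$, and lengths of arrows are unchanged. So $G\ltimes X$ is sparse, and Theorem~\ref{t:main} applies.
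\end{proof}

The theorem applies to $Z\times X_G$ for every non-empty compact totally disconnected $G$-space $Z$. If $Z$ is minimal, then a minimal subset of this product is a minimal extension of $Z$ to which it applies. It also covers the universal minimal flow of $G$, and the Stone--\v Cech compactification $\beta G$, whose crossed product is an algebraic form of the uniform Roe algebra.

\begin{Cor}
Let $X$ be as in Theorem~\ref{t:actions}. If $C(Y,\Z)\rtimes H$ is isomorphic, or just Morita equivalent, to $C(X,\Z)\rtimes G$, then $H$ acts freely, is finitely generated and is quasi-isometric to $G$.
\end{Cor}
\begin{proof}
Kakutani equivalence preserves triviality of isotropy and countability of orbits. So $H$ acts freely and is countable. Countable groups with Kakutani equivalent free actions on compact totally disconnected spaces are coarsely equivalent~\cite{Li}. A group coarsely equivalent to a finitely generated group is finitely generated and quasi-isometric to it.
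\end{proof}

\begin{Rmk}
The condition on idempotents cannot be omitted. Let $k$ be a field of characteristic different from $2$ and let $X$ consist of two copies of $X_G$. Then
\[
C(X,k)\rtimes G\cong C(X_G,k)\rtimes(G\times\Z/2\Z),
\]
where the second factor of the group acts trivially. The first groupoid is principal and the second is not.
\end{Rmk}

\end{document}
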